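\documentclass{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\T}{\mathsf{T}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\xR}{\mathbb{R}}
\newcommand{\xT}{\mathbb{T}}
\newcommand{\xZ}{\mathbb{Z}}
\DeclareMathOperator{\Avg}{Avg}

\title{KAM via Rescaled Sobolev Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and elementary proof of the invariant torus theorem and the translated conjugacy theorem of Alazard and Shao. A Lagrangian torus is alternately shifted by a closed one-form and reparametrized. Measured in Sobolev norms adapted to the current frequency scale, its error is halved in each round. The proof uses no para-differential calculus, analytic approximation, tame estimates or quadratic convergence. It also needs less regularity, allows a larger perturbation, and removes one of the two smallness hypotheses.
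\end{abstract}

\maketitle

\section{Introduction}

\subsection{Organization of the Paper}
\emph{How much analysis does it take to construct a KAM torus for a finitely differentiable Hamiltonian?}

The classical proofs use a Nash--Moser scheme, or an analytic KAM theorem combined with analytic approximation. Alazard and Shao \cite{AS} replaced these by para-differential calculus and Schauder's theorem. We show that their theorems follow from Fourier series, the chain rule and a geometric series, once the error is measured in suitable norms. Beyond calculus and the Sobolev embedding, the only result we quote is the interpolation of linear operators between weighted $L^2$ spaces, which serves to reach non-integer indices.

Section \ref{Model} explains the choice of norms on a model problem. Section \ref{Quant} contains two calculus lemmas. Section \ref{InvTor} shows how to halve the error and deduces the theorems.

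Let $h(x,y)$ be a Hamiltonian on $\xT^n\times\{y\in\xR^n:|y|\le1\}$, where $\xT^n=\xR^n/2\pi\xZ^n$, and let $X_h=(\nabla_yh,-\nabla_xh)$. (Another radius would only change the constants.) Write
$$
h(x,y)=a_0(x)+a_1(x)\cdot y+\tfrac12\,Q(x)y\cdot y+O(|y|^3),
$$
with $Q$ symmetric. Let $\omega\in\xR^n$ satisfy, for some $\sigma>0$ and $\gamma\ge1$,
\begin{equation}\label{Dio}
|k\cdot\omega|\ge\gamma^{-1}|k|^{-\sigma},\qquad k\in\xZ^n\setminus\{0\},
\end{equation}
and put $\nabla_\omega=\sum_j\omega_j\partial_j$. The embedding $\zeta_0(\theta)=(\theta,0)$ misses the invariance equation by
$$
e_0:=X_h(\zeta_0)-\nabla_\omega\zeta_0=(a_1-\omega,\,-\nabla a_0).
$$
Throughout the paper we fix indices
\begin{equation}\label{Indices}
s>\frac n2+1,\qquad \eps>0,\qquad \ell=s+2\sigma+\eps,\qquad m\in\mathbb N\ \text{ with }\ m\ge\ell+1 .
\end{equation}
All constants may depend on these indices and on $n,\sigma$.

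\begin{theorem}[Existence of Invariant Torus]\label{Thm1}
Let $h\in C^{m+2}$, and let the mean value $\Avg Q$ be invertible. There are $c_0,c_2>0$, depending only on upper bounds for $|h|_{C^{m+2}}$ and $|(\Avg Q)^{-1}|$, such that whenever
\begin{equation}\label{Small}
\|e_0\|_{H^{s+2\sigma+\eps}}\le c_0\gamma^{-2},
\end{equation}
the equation $X_h(u)=\nabla_\omega u$ is solved by an embedding $u:\xT^n\to\xT^n\times\xR^n$ with
\begin{equation}\label{Bound}
\|u-\zeta_0\|_{H^s}\le c_2\gamma^2\|e_0\|_{H^{s+2\sigma+\eps}} .
\end{equation}
\end{theorem}

\begin{theorem}[Translated Conjugacy]\label{Thm2}
Let $h\in C^{m+2}$, with no condition on $Q$, and put $h_\xi=h+\xi\cdot y$. There are $c_0,c_2>0$, depending only on an upper bound for $|h|_{C^{m+2}}$, such that whenever \eqref{Small} holds, the equation $X_{h_\xi}(u)=\nabla_\omega u$ is solved by a vector $\xi\in\xR^n$ and an embedding $u$ satisfying \eqref{Bound}.
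\end{theorem}

\begin{remark}
These statements contain Theorems 1.1 and 1.2 of \cite{AS}. There one assumes $s>2\sigma+2+n/2+\eps$ and $h\in C^{N+3}$ with $N>2s-n/2>\ell+2$, so $m=N+1$ is admissible in \eqref{Indices}. One also assumes \eqref{Small} with $\gamma^{-4}$ in place of $\gamma^{-2}$, and that $Q-\Avg Q$ is small. The conclusions are the same.

The normalization $\gamma\ge1$ is implicit in \cite{AS}, whose proof takes $\gamma$ large. In any case \eqref{Dio} forces $\gamma\ge1/|\omega|$, so replacing a smaller $\gamma$ by $1$ only changes $c_0,c_2$ by powers of $|\omega|$.
\end{remark}

\subsection{A Brief Review of History}
The invariant torus theorem is due to Kolmogorov \cite{Kol} in the analytic category, and Moser \cite{Moser} first treated finite differentiability. Later proofs in finite differentiability mostly rely on a hard implicit function theorem \cite{Zehnder}, or apply an analytic KAM theorem to a sequence of analytic approximations of $h$, which nests one iteration in another. The second route gives the sharpest regularity results; see \cite{Pos82,Salamon,Bounemoura,Koudjinan} and, recently, \cite{Paulusch}.

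The proof in \cite{AS}, which builds on H\"ormander \cite{Hormander}, ends with a single fixed point argument. To get there it needs Meyer multipliers, the composition calculus of para-products and a quantitative form of Bony's theorem. It also needs the linearized operator in a moving frame, an estimate of the Lagrangian defect, and a lemma eliminating a counter-term. None of these is used below.

Several of our ingredients are borrowed. The two corrections, a closed one-form and a diffeomorphism of the torus, are Kolmogorov's; F\'ejoz \cite{Fejoz} organizes a short analytic proof around them. R\"ussmann \cite{Russmann} and P\"oschel \cite{Pos11} showed that linear convergence suffices in the analytic category. Geometric frequency scales are also used in the Nash--Moser theorem of Baldi and Haus \cite{BH}, and contraction of the error by a change of scale is familiar from renormalization \cite{Koch}. Our norms are the semiclassical Sobolev norms \cite{Zworski}. Scaling to $\gamma=1$ and the threshold $\gamma^{-2}$ are classical \cite{Pos82}. Treating parameters as actions conjugate to cyclic angles is folklore.

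The closest earlier work is P\"oschel's note \cite{Pos21} on vector fields on $\xT^n$. It combines linear convergence, geometric cut-offs, and an $L^2$ norm paired with a multiplier norm. Its norms live on complex strips, so the perturbation is approximated and fed into the scheme piece by piece. Here the weights are polynomial, and the given Hamiltonian is used unchanged in every step. This use of rescaled Sobolev norms in Kolmogorov's construction is the part that we have not found in the literature.

\subsection{Notation and Convention}\label{Notation}
The measure on $\xT^n$ has mass one, so $\Avg f=\hat f(0)$, and $\|f\|_{H^t}^2=\sum_k(1+|k|^2)^t|\hat f(k)|^2$. We write $\partial f$ for the Jacobian matrix and use the operator norm for matrices. The projection on the Fourier modes $|k|\le\mu$ is $\Pi_\mu$. The operator $\nabla_\omega^{-1}$ discards the mean and divides every other coefficient $\hat f(k)$ by $ik\cdot\omega$.

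To obtain Theorem \ref{Thm2} from the same proof, we allow cyclic angles. Let $d=n$ or $d=2n$. A function on $\xT^n$ is regarded as a function on $\xT^d$ that ignores the last $d-n$ angles, and $\omega$ is identified with $(\omega,0)\in\xR^d$. This class of functions is stable under derivatives, products, and composition with $\Id+\alpha$ for $\alpha:\xT^n\to\xR^d$. All functions of $\theta$ below belong to it, so the only small denominators are those in \eqref{Dio}. For Theorem \ref{Thm1} the reader may take $d=n$.

Constants denoted by $C$ never depend on $\omega$, $\gamma$, the scale $\lambda\ge1$, or the ratio $K\ge1$ between consecutive scales. Constants denoted by $C_K$ may depend on $K$, but still not on $\omega,\gamma,\lambda$.

\section{Vector Field on the Torus as Illustrative Model}\label{Model}

\subsection{Description of the Problem}
Suppose we wish to straighten a vector field $\omega+B$ on the torus. Given a cut-off $\mu$, the usual correction is
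\begin{equation}\label{alpha}
g=\Pi_\mu B-\Avg B,\qquad \alpha=\nabla_\omega^{-1}g,\qquad \phi=\Id+\alpha .
\end{equation}
If $\phi$ is a diffeomorphism, it pulls the field back to $\omega+B^+=(\partial\phi)^{-1}(\omega+B\circ\phi)$. Since $(\partial\phi)\omega=\omega+g$, we have the exact identity
\begin{equation}\label{Identity}
(\partial\phi)B^+=B\circ\phi-g=\Avg B+(g\circ\phi-g)+\big((1-\Pi_\mu)B\big)\circ\phi .
\end{equation}
The mean is an obstruction, which the twist will remove in the Hamiltonian problem. The second term is quadratic. The difficulty is the tail $(1-\Pi_\mu)B$, which in a fixed Sobolev norm need not be smaller than $B$.

\subsection{Choice of Norms}
For $\lambda\ge1$, real $t\ge0$ and integer $p\ge0$, define
\begin{equation}\label{Norms}
\|f\|_{t,\lambda}^2=\sum_{k\in\xZ^n}\max\Big(1,\frac{|k|}{\lambda}\Big)^{2t}|\hat f(k)|^2,
\qquad
|f|_{p,\lambda}=\sum_{|\beta|\le p}\lambda^{-|\beta|}|\partial^\beta f|_{L^\infty}.
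\end{equation}
These are the $H^t$ and $C^p$ norms with $1/\lambda$ as the unit of length. Take $\mu=K\lambda$, and measure $B$ at scale $\lambda$ but $B^+$ at scale $\mu$. The tail then gains a factor $K^{-t}$, \emph{with no higher norm involved}.

The following count is only a guide to Section \ref{InvTor}. Take $\gamma=1$, ignore the mean, and write $\|B\|_{t,\lambda}=\lambda^{-s-\sigma}E$. Then $\alpha$ has size $\lambda^{-s}E$ at scale $\lambda$, hence size $E$ in $H^s$. The quadratic term is smaller than $B$ by a factor $C_K\lambda^{1+n/2-s}E\le C_KE$. At the new scale we thus expect
$$
E^+\le\big(CK^{s+\sigma-t}+C_KE\big)E .
$$
If $t>s+\sigma$, taking $K$ large and then $E$ small gives $E^+\le E/2$, and the corrections are summable in $H^s$.

\section{Quantitative Estimates at a Given Scale}\label{Quant}

\subsection{Fourier Truncation}
Both norms in \eqref{Norms} increase with the order and decrease with $\lambda$. We shall use this without mention, together with $\|f\|_{0,\lambda}=\|f\|_{L^2}$ and
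$$
\|\partial f\|_{t,\lambda}\le\lambda\|f\|_{t+1,\lambda},\qquad
|\partial f|_{p,\lambda}\le C\lambda|f|_{p+1,\lambda},\qquad
\|f\|_{t,1}\le\|f\|_{H^t}\le C\lambda^t\|f\|_{t,\lambda}.
$$

\begin{lemma}\label{Fourier}
Let $\mu=K\lambda$. Then:
\begin{enumerate}
\item[(i)] $\|(1-\Pi_\mu)f\|_{t,\mu}\le K^{-t}\|f\|_{t,\lambda}$;
\item[(ii)] $\|\nabla_\omega^{-1}\Pi_\mu f\|_{t,\lambda}\le\gamma\mu^\sigma\|f\|_{t,\lambda}$;
\item[(iii)] if $f=\Pi_\mu f$, then $\|f\|_{t+1,\lambda}\le K\|f\|_{t,\lambda}$ and $|f|_{p,\lambda}\le C_K\lambda^{n/2}\|f\|_{L^2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
All inequalities but the last hold mode by mode. For the last, $|f|_{p,\lambda}\le CK^p\sum_k|\hat f(k)|$, and we apply the Cauchy--Schwarz inequality to this sum of at most $C\mu^n$ terms.
\end{proof}

\subsection{Products and Compositions}
The next lemma says that the usual rules of calculus hold uniformly in the unit of length.

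\begin{lemma}\label{Calculus}
Let $p\ge1$ be an integer and $0\le t\le p$. Let $\phi=\Id+\alpha$ be smooth, with $\delta:=|\partial\alpha|_{p,\lambda}\le1/2$. Then $\phi$ is a diffeomorphism, and:
\begin{enumerate}
\item[(i)] $|gf|_{p,\lambda}\le C|g|_{p,\lambda}|f|_{p,\lambda}$ and $\|gf\|_{t,\lambda}\le C|g|_{p,\lambda}\|f\|_{t,\lambda}$;
\item[(ii)] $|f\circ\phi|_{p,\lambda}\le(1+C\delta)|f|_{p,\lambda}$ and $\|f\circ\phi\|_{t,\lambda}\le C\|f\|_{t,\lambda}$;
\item[(iii)] $\|f\circ\phi-f\|_{t,\lambda}\le C|\partial f|_{p,\lambda}\|\alpha\|_{t,\lambda}$;
\item[(iv)] $|F\circ g|_{p,\lambda}\le C|F|_{C^p}\big(1+\lambda^{-1}|\partial g|_{p-1,\lambda}\big)^p$ and $|(\partial\phi)^{-1}|_{p,\lambda}\le C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $|\partial\alpha|_{L^\infty}\le1/2$, the map $\phi$ is a diffeomorphism with Jacobian determinant at least $2^{-d}$. By the chain rule, for $0<|\beta|\le p$, the function $\lambda^{-|\beta|}\partial^\beta(F\circ g)$ is a sum of boundedly many terms
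$$
(D^jF)(g)\big[\lambda^{-|\beta_1|}\partial^{\beta_1}g,\dots,\lambda^{-|\beta_j|}\partial^{\beta_j}g\big],
\qquad\beta_1+\dots+\beta_j=\beta,\quad\beta_1,\dots,\beta_j\ne0 .
$$
Each entry in the bracket is bounded by $\lambda^{-1}|\partial g|_{p-1,\lambda}$. This proves (iv); for its second part, let $g=\partial\phi$ and let $F$ be matrix inversion on the ball of radius $1/2$ about the identity. Taking instead $F=f$, $g=\Id+\alpha$ and expanding the bracket, we get the pointwise bound
$$
\lambda^{-|\beta|}\big|\partial^\beta(f\circ\phi)-(\partial^\beta f)\circ\phi\big|
\le C\delta\sum_{j=1}^{p}\lambda^{-j}|D^jf|\circ\phi .
$$

By Parseval's identity, $\|f\|_{p,\lambda}$ is equivalent to $\sum_{|\beta|\le p}\lambda^{-|\beta|}\|\partial^\beta f\|_{L^2}$, uniformly in $\lambda$. So for $t=0$ and $t=p$, the Leibniz rule gives (i), and the pointwise bound with a change of variables gives (ii). The other values of $t$ follow from the Stein--Weiss theorem \cite[Theorem 5.4.1]{BL}: a linear operator of norm at most $A$ on $L^2(\xZ^n)$ and on the weighted space $L^2(\xZ^n,\kappa)$ has norm at most $A$ on $L^2(\xZ^n,\kappa^\vartheta)$ for $0\le\vartheta\le1$. We apply it to $f\mapsto gf$ and $f\mapsto f\circ\phi$, with $\kappa=\max(1,|k|/\lambda)^{2p}$ and $\vartheta=t/p$.

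Finally, (iii) follows from (i), (ii) and $f\circ\phi-f=\big(\int_0^1(\partial f)\circ(\Id+\tau\alpha)\,d\tau\big)\alpha$.
\end{proof}

\section{Existence of Invariant Torus}\label{InvTor}

\subsection{Geometric Set-up}
Following Subsection \ref{Notation}, we let $h\in C^{m+2}$ be defined on $\xT^d\times\{y\in\xR^d:|y|\le1\}$ and independent of the last $d-n$ angles. By a \emph{torus} we mean a $C^1$ map
$$
u(\theta)=\big(\theta+v(\theta),\,w(\theta)\big),\qquad v,w:\xT^n\to\xR^d,\qquad |\partial v|_{L^\infty},\,|w|_{L^\infty}\le1/2 .
$$
Its first component is a diffeomorphism with Jacobian matrix $P=I+\partial v$, so $u$ is an embedding. The torus is \emph{Lagrangian} if $P^\T\partial w$ is symmetric. For smooth $u$ this says that the one-form $P^\T w\cdot d\theta$ is closed. We follow two quantities, the energy and the velocity defect:
$$
\cH=h\circ u,\qquad B=P^{-1}\nabla_yh(u)-\omega .
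$$
By the classical Hamilton--Jacobi argument, they are all we need.

\begin{lemma}\label{HJ}
A Lagrangian torus with $\nabla\cH=0$ and $B=0$ satisfies $X_h(u)=\nabla_\omega u$.
\end{lemma}

\begin{proof}
The equation $B=0$ reads $\nabla_yh(u)=P\omega$, which is the first component. The second follows from
\[
0=\nabla\cH=P^\T\nabla_xh(u)+(\partial w)^\T P\omega=P^\T\big(\nabla_xh(u)+\nabla_\omega w\big).\qedhere
\]
\end{proof}

The size and the errors of a smooth torus at scale $\lambda$ are
\begin{align*}
\rho(u,\lambda)&=|u-\zeta_0|_{L^\infty}+|\partial v|_{m,\lambda}+|\partial w|_{m-1,\lambda},\\
E_i(u,\lambda)&=\lambda^{s+2\sigma}\|\nabla\cH\|_{\ell,\lambda}+\lambda^{s+\sigma}\|B\|_{\ell+i,\lambda},\qquad i=0,1 .
\end{align*}
Note that $E_0\le E_1$. Existence alone needs only $E_1$. We carry $E_0$ along to get exactly the norm on the right of \eqref{Bound}.

\subsection{Halving the Error}

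\begin{lemma}\label{Halving}
Suppose that $\gamma=1$, $|\nabla_y^2h|_{C^m}\le M$ and $|(\Avg Q)^{-1}|\le M$. There are $K\ge1$ and $c,C_1>0$, depending only on $M$, with the following property. If $\lambda\ge1$ and $u$ is a smooth Lagrangian torus with $\rho(u,\lambda)+E_1(u,\lambda)\le c$, then there is a smooth Lagrangian torus $u^+$ with
\begin{align}
E_i(u^+,K\lambda)&\le\tfrac12E_i(u,\lambda),\qquad i=0,1,\label{Half}\\
\rho(u^+,K\lambda)&\le\rho(u,\lambda)+C_1E_0(u,\lambda),\label{Size}\\
\|u^+-u\|_{H^s}&\le C_1E_0(u,\lambda).\label{Move}
\end{align}
\end{lemma}

\begin{proof}
Write $\rho,E_i$ for the values at $(u,\lambda)$, and put $\mu=K\lambda$. Constants may depend on $M$. We choose $K$ at the end, and $c$ is always taken small in terms of $K$.

\smallskip\noindent\emph{Step 1: flattening the energy.} Define
$$
S=-\nabla_\omega^{-1}\Pi_\mu\cH,\qquad
\eta=\nabla S-(\Avg Q)^{-1}\Avg(B+Q\nabla S).
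$$
Then $\eta=\Pi_\mu\eta$, the form $\eta\cdot d\theta$ is closed, and
\begin{equation}\label{etaEq}
\nabla(\omega\cdot\eta)=-\Pi_\mu\nabla\cH,\qquad\Avg(B+Q\eta)=0 .
\end{equation}
By Lemma \ref{Fourier}(ii), $\|\nabla S\|_{\ell,\lambda}\le K^\sigma\lambda^{-s-\sigma}E_0$. The constant term of $\eta$ is bounded by $C(\|B\|_{L^2}+\|\nabla S\|_{L^2})$. Hence Lemma \ref{Fourier}(iii) and $s>n/2+1$ give
\begin{equation}\label{etaEst}
\|\eta\|_{\ell+i,\lambda}\le CK^{\sigma+i}\lambda^{-s-\sigma}E_0,\qquad
|\eta|_{m,\lambda}\le C_K\lambda^{-1-\sigma}E_0 .
\end{equation}

For $0\le\tau\le1$ put $u_\tau=u+\tau(0,P^{-\T}\eta)$. Since $|P^{-1}|_{m,\lambda}\le C$ by Lemma \ref{Calculus}(iv),
\begin{equation}\label{rhoTau}
\rho(u_\tau,\lambda)\le\rho+C\lambda|\eta|_{m,\lambda}\le\rho+C_KE_0\le C_Kc\le1/2 .
\end{equation}
So $u_\tau$ is a torus. It is Lagrangian because $P^\T w$ has become $P^\T w+\tau\eta$. Its energy and velocity defect satisfy
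\begin{equation}\label{Derivatives}
\frac{d\cH_\tau}{d\tau}=(\omega+B_\tau)\cdot\eta,\qquad
\frac{dB_\tau}{d\tau}=G_\tau\eta,\qquad G_\tau:=P^{-1}\,\nabla_y^2h(u_\tau)\,P^{-\T}.
\end{equation}
We have $|G_\tau|_{m,\lambda}\le C$ by Lemma \ref{Calculus}(i),(iv), and $|G_\tau-Q|_{L^\infty}\le C\rho(u_\tau,\lambda)\le C_Kc$ by the mean value theorem. Moreover, $\Avg B_1=\int_0^1\Avg\big((G_\tau-Q)\eta\big)\,d\tau$ by \eqref{etaEq}. As $\ell+1\le m$, Lemma \ref{Calculus}(i) and \eqref{etaEst} yield
\begin{equation}\label{BEst}
\|B_\tau\|_{\ell+i,\lambda}\le CK^{\sigma+i}\lambda^{-s-\sigma}E_i,\qquad
|\Avg B_1|\le C_Kc\,\lambda^{-s-\sigma}E_0 .
\end{equation}

For the energy, \eqref{etaEq} and \eqref{Derivatives} give
$$
\nabla\cH_1=(1-\Pi_\mu)\nabla\cH+\int_0^1\nabla(B_\tau\cdot\eta)\,d\tau,
$$
and by \eqref{etaEst} and \eqref{BEst},
$$
\|\nabla(B_\tau\cdot\eta)\|_{\ell,\lambda}\le C\lambda|\eta|_{m,\lambda}\|B_\tau\|_{\ell+1,\lambda}\le C_K\lambda^{-s-2\sigma}E_0E_1 .
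$$
Apply Lemma \ref{Fourier}(i) to the tail. Since $s+2\sigma-\ell=-\eps$ and $E_1\le c$, we obtain
\begin{equation}\label{HEst}
\mu^{s+2\sigma}\|\nabla\cH_1\|_{\ell,\mu}\le(K^{-\eps}+C_Kc)E_0 .
\end{equation}

\smallskip\noindent\emph{Step 2: flattening the velocity.} Define $g,\alpha,\phi$ by \eqref{alpha}, with $B_1$ in place of $B$. By \eqref{BEst} with $i=0$, Lemma \ref{Fourier}(ii),(iii) and $s>n/2+1$,
\begin{equation}\label{alphaEst}
\|\alpha\|_{\ell+1,\lambda}\le C_K\lambda^{-s}E_0,\qquad
|\alpha|_{L^\infty}+|\partial\alpha|_{m,\lambda}\le C_KE_0,\qquad
|\partial g|_{m,\lambda}\le C_K\lambda^{-\sigma}E_0 .
\end{equation}
For small $c$ we thus have $|\partial\alpha|_{m,\mu}\le|\partial\alpha|_{m,\lambda}\le1/2$. So Lemma \ref{Calculus} applies to $\phi$ at both scales, with constants independent of $K$. Set
$$
u^+=u_1\circ\phi=\zeta_0+(\alpha,0)+f\circ\phi,\qquad\text{where } f=u_1-\zeta_0 .
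$$
We have $\partial(f\circ\phi)=\big((\partial f)\circ\phi\big)(I+\partial\alpha)$. Use Lemma \ref{Calculus}(i),(ii), with $p=m$ for the first component and $p=m-1$ for the second, and then \eqref{rhoTau} and \eqref{alphaEst}:
$$
\rho(u^+,\mu)\le\rho(u^+,\lambda)\le\big(1+C|\partial\alpha|_{m,\lambda}\big)\rho(u_1,\lambda)+|\alpha|_{L^\infty}+|\partial\alpha|_{m,\lambda}\le\rho+C_KE_0 .
$$
This is \eqref{Size}. In particular $u^+$ is a torus, and it is Lagrangian because it is a reparametrization of $u_1$.

Next, $u^+-u=(\alpha,P^{-\T}\eta)+f\circ\phi-f$, where $|\partial f|_{m-1,\lambda}\le1/2$ and $s\le m-1$. So Lemma \ref{Calculus}(i),(iii) gives \eqref{Move}:
$$
\|u^+-u\|_{H^s}\le C\lambda^s\big(\|\alpha\|_{s,\lambda}+\|\eta\|_{s,\lambda}\big)\le C_KE_0 .
$$

\smallskip\noindent\emph{Step 3: the new error.} The energy of $u^+$ satisfies $\nabla\cH^+=(\partial\phi)^\T(\nabla\cH_1)\circ\phi$. By Lemma \ref{Calculus}(i),(ii) and \eqref{HEst},
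$$
\mu^{s+2\sigma}\|\nabla\cH^+\|_{\ell,\mu}\le(CK^{-\eps}+C_Kc)E_0 .
$$
Since $P^+=(P\circ\phi)\,\partial\phi$, we have $\omega+B^+=(\partial\phi)^{-1}(\omega+B_1\circ\phi)$. Hence \eqref{Identity} holds with $B_1$ in place of $B$, and Lemmas \ref{Calculus} and \ref{Fourier}(i) give
$$
\|B^+\|_{\ell+i,\mu}\le C\Big(|\Avg B_1|+|\partial g|_{m,\lambda}\|\alpha\|_{\ell+1,\lambda}+K^{-\ell-i}\|B_1\|_{\ell+i,\lambda}\Big).
$$
Multiply by $\mu^{s+\sigma}$ and insert \eqref{BEst} and \eqref{alphaEst}. The first two terms contribute at most $C_KcE_0$, and the third at most $CK^{s+2\sigma-\ell}E_i=CK^{-\eps}E_i$. Altogether,
$$
E_i(u^+,\mu)\le(CK^{-\eps}+C_Kc)E_i .
$$
Choose $K$ so that $CK^{-\eps}\le1/4$, and then $c$ so small that also $C_Kc\le1/4$. This proves \eqref{Half}.
\end{proof}

\subsection{Proof of Theorems \ref{Thm1}--\ref{Thm2}}

\begin{proof}[Proof of Theorem \ref{Thm1}, with cyclic angles allowed]
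Replace $h$ by $\gamma^2h(x,y/\gamma)$, restricted to $|y|\le1$, and $\omega$ by $\gamma\omega$. The Diophantine constant becomes $1$, the matrix $Q$ is unchanged, and $|\nabla_y^2h|_{C^m}$ does not increase. A solution $(\theta+v,w)$ of the new problem gives the solution $(\theta+v,w/\gamma)$ of the original one, which is no farther from $\zeta_0$. It therefore suffices to solve the new problem.

Let $\delta_i=E_i(\zeta_0,1)$ be its initial errors. In terms of the original data,
$$
\delta_i\le\gamma^2\|\nabla a_0\|_{H^\ell}+\gamma\|a_1-\omega\|_{H^{\ell+i}},
\qquad\text{so}\qquad\delta_0\le2\gamma^2\|e_0\|_{H^\ell}.
$$
Take $c_0\le1$. Since $\ell+2\le m+1$, we have $\|a_1-\omega\|_{H^{\ell+2}}\le C(\|a_1-\omega\|_{L^2}+|\partial a_1|_{C^m})\le C$, where $C$ now depends on the bound for $|h|_{C^{m+2}}$. By the Cauchy--Schwarz inequality and \eqref{Small},
$$
\gamma\|a_1-\omega\|_{H^{\ell+1}}\le\gamma\|a_1-\omega\|_{H^\ell}^{1/2}\|a_1-\omega\|_{H^{\ell+2}}^{1/2}\le C\sqrt{c_0}.
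$$
Thus $\delta_1\le C\sqrt{c_0}$, and we can fix $c_0$ so that $(1+2C_1)\delta_1\le c$.

Start from $u^{(0)}=\zeta_0$ and apply Lemma \ref{Halving} at the scales $\lambda=1,K,K^2,\dots$. By induction we obtain smooth Lagrangian tori $u^{(j)}$ with
$$
E_i(u^{(j)},K^j)\le2^{-j}\delta_i,\qquad\rho(u^{(j)},K^j)\le2C_1(1-2^{-j})\delta_0,
$$
and these bounds imply the hypothesis of the lemma at the next step. By \eqref{Move}, the $u^{(j)}$ converge in $H^s$ to a map $u$ with
$$
\|u-\zeta_0\|_{H^s}\le2C_1\delta_0\le4C_1\gamma^2\|e_0\|_{H^\ell}.
$$
As $s>n/2+1$, the convergence also holds in $C^1$. Hence $u$ is a Lagrangian torus, and $\nabla\cH^{(j)}\to\nabla\cH$, $B^{(j)}\to B$ uniformly. But $\|\nabla\cH^{(j)}\|_{L^2}+\|B^{(j)}\|_{L^2}\le2^{-j}\delta_0$, so $\nabla\cH=0$ and $B=0$. Lemma \ref{HJ} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm2}]
Regard $\xi$ as an action conjugate to a cyclic angle $x'\in\xT^n$. That is, take $d=2n$, the frequency $(\omega,0)$, and
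$$
\tilde h(x,x',y,\xi)=h(x,y)+\xi\cdot y .
$$
The error of the flat torus is $e_0$ padded with zeros. The averaged Hessian in $(y,\xi)$ is invertible whatever $Q$ is:
$$
\begin{pmatrix}\Avg Q&I\\ I&0\end{pmatrix}^{-1}=\begin{pmatrix}0&I\\ I&-\Avg Q\end{pmatrix}.
$$
The preceding proof therefore gives a torus $\tilde u$ that satisfies $X_{\tilde h}(\tilde u)=\nabla_\omega\tilde u$ and \eqref{Bound}. Its $\xi$-component is a function on $\xT^n$ with $\nabla_\omega\xi=-\nabla_{x'}\tilde h=0$, so it is constant by \eqref{Dio}. Its $(x,y)$-components form an embedding $u$ of $\xT^n$ satisfying \eqref{Bound}, and their equations read $X_{h_\xi}(u)=\nabla_\omega u$.
\end{proof}

\subsection{Miscellaneous}
We indicate why the usual tools were not needed. The corrections $\eta,\alpha$ are trigonometric polynomials, and the tail contracts without a change of Sobolev index, so neither $h$ nor the torus is ever smoothed. Every approximate torus is exactly Lagrangian, so there is no Lagrangian defect and no counter-term. The second correction is computed after the first has been applied, so no coupled linear system is inverted. Finally, a factor $1/2$ is all we ask for, so the initial matrix $\Avg Q$ serves in every step and no non-degeneracy condition has to be propagated.

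The proof is an iteration. It does not produce the fixed point equation of \cite{AS}, which has uses of its own (see \cite{AS2}). We have not discussed uniqueness or dependence on parameters, which \cite{AS} mentions in remarks outside its theorems, and we have not optimized the constants.

\end{document}
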